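\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Nonlocal Einstein Gauss-Bonnet Theories\\ with and without a Dilaton Pole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A purely gravitational version of four-dimensional Einstein Gauss-Bonnet (EGB) gravity has been proposed, in which the dilaton of the Wess-Zumino action is integrated out. Such an action is defined only up to Weyl-invariant terms. We determine when these terms allow the dilaton to be removed from the spectrum. In every even dimension $d\geq4$ we construct a nonlocal EGB action, with no scale besides the Planck mass, whose vertices have only simple poles and whose graviton amplitudes have no scalar pole at any multiplicity. These tree amplitudes equal those of Einstein's theory. At $d=4$ we prove that the dependence on the Planck mass is unavoidable. For every scale-free action with rational vertices and any finite renormalization, the four-graviton amplitude has either a multiple pole or a massless ghost with a universal residue. Finally, if massive matter is minimally coupled, no Weyl-invariant term removes the dilaton, and its couplings obey a sharp lower bound.
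\end{abstract}

\maketitle

\section{Introduction}

Terms of higher order in the curvature are among the most studied modifications of general relativity, and the first test they face concerns the particles that they propagate. At $d=4$, Lovelock's theorem \cite{Lovelock} leaves little room. Apart from a cosmological constant, which we set to zero, second order equations for the metric alone select the Einstein-Hilbert action
\begin{equation}
\cS_{EH}[g]=M^2\int d^dx\sqrt{-g}\,R ,\qquad M^2=\frac1{16\pi G}>0 .
\end{equation}
The Gauss-Bonnet (GB) density
\begin{equation}
E=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}-4R_{\mu\nu}R^{\mu\nu}+R^2
\end{equation}
is topological at $d=4$. Glavan and Lin \cite{GL} tried to make it dynamical by giving it the coupling $\alpha/(d-4)$. The limit does not exist for general metrics \cite{GST}, and its regularized forms contain a dilaton \cite{LP,FCCM,HKMP}.

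Corian\`o and Maglio \cite{CM} recognized these regularizations as Wess-Zumino (WZ) anomaly actions. Using the finite renormalization of Mazur and Mottola \cite{MM}, they made the action quadratic in the dilaton and solved for this field. The outcome is the scale-free, purely gravitational theory $\cS_{EH}+\alpha\Gamma_R$, where
\begin{equation}
\Gamma_R=\frac18\int\!\sqrt{-g}\,\Big(E-\frac23\Box R\Big)\frac1{\Delta_4}\Big(E-\frac23\Box R\Big)
\label{riegert}
\end{equation}
is Riegert's functional \cite{Riegert} and $\Delta_4=\Box^2+\dots$ is the conformally covariant operator of fourth order. They noted that the construction leaves Weyl-invariant terms undetermined, and suggested that double poles are absent through fourth order in the metric fluctuation.

\section{The dilaton and the spectrum}

A field that has been eliminated from an action may still appear as a pole of its amplitudes. The double poles of \eqref{riegert} have been examined in off-shell vertices \cite{Deser,BW,CMT}, and its analogue in higher dimensions is discussed in \cite{PZ}. They can be avoided by fixing the conformal factor with a second order equation, as done by Fradkin and Vilkovisky (FV) \cite{FV}; see \cite{MVZ,BW,PP}. Recently, the spin-0 exchange between two anomalous vertices has been computed for a specific action \cite{CLMT}. In a different direction, Gabadadze \cite{Gab,GT} obtained a weakly coupled local action, related to that of Fernandes \cite{Fernandes}, by keeping the dilaton as a particle and introducing a new scale.

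Here we treat all Weyl-invariant completions at once, with three results.
\begin{enumerate}
\item There is an explicit nonlocal EGB action, in every even dimension $d\geq4$, with no double poles and no dilaton in its graviton amplitudes, to all orders.
\item At $d=4$ no scale-free action has this property. The FV action contains a ghost, and the double pole of \eqref{riegert} survives on shell.
\item At $d=4$, with minimally coupled massive matter, every unitary EGB action contains a massless scalar. Its couplings obey a bound that the model of \cite{Gab} saturates.
\end{enumerate}
The last two statements concern tree amplitudes around flat space, for the class of actions that we now define.

\section{Wess-Zumino actions and their completions}

We use the mostly plus signature. For $d=2n\geq4$, let $E$ be the Euler density, of order $n$ in the curvature. Its WZ action is
\begin{equation}
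W[g,\phi]=\int_0^1d\tau\int d^dx\,\phi\,\big(\sqrt{-g}E\big)[e^{2\tau\phi}g].
\end{equation}
This is the limit of $(V[e^{2\phi}g]-V[g])/(d-2n)$, with $V=\int\sqrt{-g}E$ \cite{MM,BKZ}. Consequently it has second order field equations, and
\begin{align}
\delta W/\delta\phi&=\big(\sqrt{-g}E\big)[e^{2\phi}g],\nonumber\\
W[g,\sigma+\phi]&=W[g,\sigma]+W[e^{2\sigma}g,\phi].
\label{cocycle}
\end{align}
At $d=4$,
\begin{align}
W=\int d^4x\sqrt{-g}\,\big[&\phi E-4G^{\mu\nu}\nabla_\mu\phi\nabla_\nu\phi\nonumber\\
&-4\Box\phi(\nabla\phi)^2-2(\nabla\phi)^4\big].
\end{align}

By an \emph{EGB action} we mean a real, diffeomorphism invariant functional $\cS=\cS_{EH}+\alpha\Gamma$ of the metric alone such that, for $\delta_\sigma g=2\sigma g$,
\begin{equation}
\delta_\sigma\Gamma=\int d^dx\sqrt{-g}\,\sigma\,(E+b\,\Box R).
\label{anom}
\end{equation}
We take $b=0$ for $d>4$. At $d=4$ the constant $b$ accounts for all finite renormalizations. Indeed, among the shifts of $E$ by $(d-4)$ times a local scalar of dimension four, only $(d-4)xR^2$ affects \eqref{anom}, and it gives $b=-12x$. The choice of \cite{CM,MM} is $x=1/18$. Every solution obeys the trace equation
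\begin{equation}
\mathcal T[g]\equiv(d-2)M^2R+\alpha(E+b\,\Box R)=0 .
\label{trace}
\end{equation}

Functionals are understood as power series in $h=g-\eta$, starting at second order, and identities between them hold at generic momenta. We assume that the vertices are Lorentz covariant rational functions of the momenta, as they are for \eqref{riegert}.

We also need the vertices to have an on-shell limit. Call a polarization \emph{scalar-free} if its linearized scalar curvature $R^{(1)}$ vanishes. Gravitons and pure gauge modes are scalar-free. We require that a vertex with $N\geq3$ legs be nonsingular at a generic point where some legs are both null and scalar-free (at most two legs if $N=3$). The Ward identities then hold on shell by continuity. The requirement is met whenever each pole $1/p_i^2$ in a single leg multiplies $R^{(1)}(h_i)$. This is the case for \eqref{riegert}, where such a pole can only come from a propagator ending on the linear part $-\frac23\Box R^{(1)}$ of the source.

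An action is \emph{scale-free} if all vertices of $\Gamma$ are homogeneous of degree $d$ in the momenta.

Tree amplitudes are generated by classical solutions \cite{BB,RS}. For $N$ incoming gravitons $h_i$, take commuting parameters with $\zeta_i^2=0$ and set
\begin{equation}
h=\sum_{1\leq|I|\leq N-2}\zeta_I\,h_I\,e^{ip_I\cdot x},
\label{waves}
\end{equation}
where $I\subset\{1,\dots,N\}$, $\zeta_I=\prod_{i\in I}\zeta_i$ and $p_I=\sum_{i\in I}p_i$. The amplitude $\cA$ is the coefficient of $\zeta_1\cdots\zeta_N$ in the action, made stationary with respect to the $h_I$ with $|I|\geq2$. Stationarity is the field equation through order $N-2$. A subscript $I$ will always denote the coefficient of $\zeta_Ie^{ip_I\cdot x}$.

\section{A nonlocal EGB theory without scalar poles}

Define
\begin{equation}
\Sigma_\alpha[g]=\mathop{\rm stat}_\phi\Big\{\cS_{EH}[e^{2\phi}g]+\alpha W[g,\phi]\Big\},
\label{sigma}
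\end{equation}
where stat denotes the value at the stationary point. We have
\begin{align}
\cS_{EH}[e^{2\phi}g]=M^2\!\int\!\sqrt{-g}\,e^{(d-2)\phi}\big[&R\nonumber\\
+(d-1)(d-2)&(\nabla\phi)^2\big],
\end{align}
and $W$ is at least cubic in $(h,\phi)$. The equation for $\phi$ therefore reads $2(d-1)\Box\phi=R^{(1)}+\dots$, and it has a unique solution as a power series in $h$. For $\alpha=0$ we call this solution $\chi[g]$. The metric $\hat g=e^{2\chi}g$ has zero scalar curvature, and $\Sigma_0$ is the FV conformal extension of the Einstein action \cite{FV}. It does not vanish, because the term linear in $h$ is omitted from $\cS_{EH}$.

The action we propose is
\begin{equation}
\boxed{\ \cS_*[g]=\cS_{EH}[g]+\Sigma_0[g]-\Sigma_\alpha[g].\ }
\label{star}
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{For every even $d\geq4$, $\cS_*$ is an EGB action with $b=0$, and:}

\emph{(i) each vertex is a sum of polynomials divided by products of distinct factors $p_I^2$, so that all its poles are simple;}

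\emph{(ii) a perturbative metric $g$ solves its field equations if and only if $\mathcal T[g]=0$ and $\hat g$ is Ricci-flat;}

\emph{(iii) all its tree amplitudes equal those of $\cS_{EH}$.}

\emph{If Weyl-invariant matter is added, (ii) and (iii) hold with the Einstein equations and amplitudes for that matter.}

\medskip\noindent\emph{Proof.} Shifting $\phi\to\phi-\sigma$ in \eqref{sigma} and using \eqref{cocycle} gives
\begin{equation}
\Sigma_\alpha[e^{2\sigma}g]=\Sigma_\alpha[g]-\alpha W[g,\sigma].
\label{shift}
\end{equation}
Hence $\Gamma_*=(\Sigma_0-\Sigma_\alpha)/\alpha$ satisfies \eqref{anom} with $b=0$.

(i) The vertices of $\Sigma_\alpha$ are sums of trees with external $h$ legs, internal $\phi$ lines and polynomial couplings. Each internal line splits the legs into two nonempty sets $I$ and $I^c$, and contributes $1/p_I^2$. Two lines could give the same splitting only if they were joined by two-valent $\phi\phi$ couplings. There are none, since the only term quadratic in $\phi$ and free of $h$ is the kinetic term. A line with $I=\{i\}$ ends on the mixing term $\phi R^{(1)}(h_i)$, so the on-shell requirement also holds. The quadratic parts of $\Sigma_0$ and $\Sigma_\alpha$ cancel, and the graviton propagator is Einstein's.

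(ii) The action \eqref{star} is obtained by eliminating $\phi$ and $\chi$ from the local functional
\begin{align}
\mathcal I[g,\phi,\chi]={}&\cS_{EH}[g]-\cS_{EH}[e^{2\phi}g]-\alpha W[g,\phi]\nonumber\\
&+\cS_{EH}[e^{2\chi}g].
\label{local}
\end{align}
The $\phi$ equation is $\mathcal T[e^{2\phi}g]=0$ and the $\chi$ equation is $R[e^{2\chi}g]=0$. Any solution also has $\mathcal T[g]=0$, by \eqref{trace}. Then $\phi=0$ solves the $\phi$ equation, and by uniqueness it is the solution. At $\phi=0$ the first line of \eqref{local} vanishes identically in $g$, so the metric equation reduces to $G_{\mu\nu}[e^{2\chi}g]=0$. Conversely, if $\mathcal T[g]=0$ and $e^{2\chi}g$ is Ricci-flat, the same observations show that $(g,0,\chi)$ solves all three equations.

(iii) Let $\hat g$ be the solution \eqref{waves} of Einstein's equations for the given gravitons. Solve $\mathcal T[e^{-2\chi}\hat g]=0$ for $\chi$ order by order. This is possible because $p_I^2\neq0$ for $2\leq|I|\leq N-2$. The source $E[\hat g]$ starts at order $n\geq2$, so $g=e^{-2\chi}\hat g$ has the same external waves as $\hat g$. By (ii), $g$ is the stationary point for $\cS_*$, which is unique up to diffeomorphisms. There
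\begin{equation}
\cS_*[g]=\mathcal I[g,0,\chi]=\cS_{EH}[\hat g].
\end{equation}
Terms of order $N-1$ or $N$ generated by the product $e^{2\chi}g$ do not matter. They multiply, respectively, the linearized equation of a single graviton or the absent linear term of the action. The right-hand side is thus the Einstein amplitude.

Weyl-invariant matter does not enter the equations for $\phi$ and $\chi$, and its stress tensor is traceless on shell. Its action takes the same value on $g$ and on $\hat g$ once the matter fields are rescaled. The argument then applies unchanged. $\square$

\medskip
To compare with known actions, apply \eqref{shift} with $\sigma=\chi[g]$ and expand \eqref{sigma} around $\hat g$. At $d=4$ this gives
\begin{equation}
\Gamma_*=\Gamma_{FV}-\frac{\alpha}{24M^2}\int\!\sqrt{-\hat g}\,\hat E\frac1{\hat\Box}\hat E+O(\alpha^2),
\label{expand}
\end{equation}
where $\Gamma_{FV}=-W[g,\chi[g]]$. The FV action is the derivative $-\partial_\alpha\Sigma_\alpha$ at $\alpha=0$, whereas $\Gamma_*$ is the corresponding finite difference. They differ by an infinite series of Weyl-invariant terms.

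The anomaly remains visible in the conformal factor. The converse in (ii) is an exact property of \eqref{local} and does not rely on perturbation theory. Take, for instance, a spatially flat universe filled with radiation, and let $\hat g$ be its Einstein solution. With $R=6(\dot H+2H^2)$ and $E=24H^2(\dot H+H^2)$, the equation $\mathcal T[g]=0$ says that $a^4(M^2H^2+\alpha H^4)$ is constant. Requiring $\chi\to0$ at late times gives
\begin{equation}
6M^2H^2+6\alpha H^4=\rho ,
\end{equation}
which is the Friedmann equation of \cite{GL}.

The two scalars in \eqref{local} have kinetic terms of opposite signs. They are auxiliary, in the same sense as the dilaton of \cite{CM}, and carry no independent waves. The content of (iii) is that their poles cancel exactly.

\section{Scale-free EGB theories}

From now on $d=4$ and $\alpha\neq0$. We write $P=p_1+p_2$, $s=-P^2$, $t=-(p_1+p_3)^2$, $u=-(p_1+p_4)^2$ and $\nu=t-u$. We also set $\pi_{\mu\nu}=\eta_{\mu\nu}-P_\mu P_\nu/P^2$. For a conserved tensor $T$, let $\tilde T=T-\frac13\pi\,\tr T$.

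By gauge invariance, the quadratic part of any EGB action is obtained from Einstein's by replacing $M^2$ with form factors $K_2(s)$ and $K_0(s)$ in the spin-2 and spin-0 sectors. Equation \eqref{anom} fixes
\begin{equation}
K_0(s)=M^2+\tfrac12\alpha b\,s .
\end{equation}
We assume that $M_T^2\equiv K_2(0)$ is finite and positive, so that there is a healthy graviton. Two conserved sources, coupled through $\frac12h_{\mu\nu}T^{\mu\nu}$, then have the exchange amplitude
\begin{equation}
\cA_{\rm ex}=\frac1{-s}\left[\frac{\tilde T\cdot\tilde T'}{2K_2(s)}-\frac{\tr T\ \tr T'}{12K_0(s)}\right].
\label{exchange}
\end{equation}

The only kinematical input that we need is a version of the Weinberg-Witten argument \cite{WW}.

\medskip\noindent\textbf{Lemma.} \emph{Let $X_{\mu\nu}$ be symmetric, conserved, Lorentz covariant, rational in the momenta, and bilinear and gauge invariant in two on-shell gravitons $1$ and $2$. Then $X=0$ for opposite helicities. For equal helicities,}
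\begin{equation}
X=E_{12}\Big[\tfrac13x_0(s)\,\pi+x_2(s)\big(vv-\tfrac13\pi\big)\Big],
\label{lemma}
\end{equation}
\emph{where $v=(p_1-p_2)/\sqrt s$ and $x_0$, $x_2$ are rational.}

\medskip\noindent\emph{Proof.} Take real momenta in the center of mass frame. Conservation leaves only the spatial components $X_{ij}$, whose angular momentum along $v$ is at most 2. A pair of opposite helicities carries $\pm4$, so $X$ vanishes, and so does $E_{12}$.

A pair of equal helicities carries zero. Then $X_{ij}$ is axially symmetric, hence a combination of $\delta_{ij}$ and $v_iv_j$. In this case $E_{12}=2R^{(1)}_{\mu\nu\rho\sigma}(h_1)R^{(1)\mu\nu\rho\sigma}(h_2)$ is nonzero and can be factored out. By Lorentz invariance the coefficients depend only on $s$. The identity is rational, so it extends to complex momenta. $\square$

\medskip
Write the four-graviton amplitude as
\begin{equation}
\cA(1^-2^-3^+4^+)=E_{12}E_{34}\,F(s,t).
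\end{equation}
For canonically normalized gravitons in Einstein's theory, $E_{12}E_{34}=\langle12\rangle^4[34]^4/M^4$ and $F=M^2/(2stu)$.

We use the standard criterion of tree-level unitarity \cite{BC,AHH}. At generic $t$, the pole at $s=0$ must be simple, and its residue must factorize on massless particles of positive norm. Factorization is tested at complex momenta, where $E_{12}E_{34}\neq0$ at $s=0$.

Three-point amplitudes are fixed by the helicities. If one side is a pair of gravitons of equal helicity, the exchange of helicity $\lambda$ gives a residue proportional to $\nu^{\pm\lambda}$. The term of $-sF|_{s=0}$ independent of $\nu$, which we call $r_{hh}$, is therefore the scalar exchange. Unitarity requires
\begin{equation}
r_{hh}=\sum_a|w_a|^2\geq0 ,
\label{rhh}
\end{equation}
where $w_aE_{12}$ is the coupling of the $a$-th massless scalar to the pair.

\medskip\noindent\textbf{Theorem 2.} \emph{For every scale-free EGB action, with any $b$,}
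\begin{align}
F={}&\frac{M^2}{2stu}+\alpha F_1(s,t)+\frac{\alpha^2}{12\,sK_0(s)}\nonumber\\
&-\frac{\alpha^2|f|^2}{3\,sK_2(s)}\,P_2\Big(\frac{\nu}{s}\Big),
\label{master}
\end{align}
\emph{exactly in $\alpha$. Here $P_2$ is the Legendre polynomial, $f$ is a constant, and $F_1$ is rational and homogeneous of degree $-2$. Either $F$ has a multiple pole at $s=0$, or}
\begin{equation}
r_{hh}=-\frac{\alpha^2}{12M^2}<0 .
\label{ghost}
\end{equation}
\emph{No such theory is unitary at tree level.}

\medskip\noindent\emph{Proof.} By homogeneity and \eqref{anom}, the quadratic part of $\Gamma$ agrees, for some constant $c$, with that of
\begin{equation}
\Gamma_{\rm loc}=\int\!\sqrt{-g}\,\Big[2c\Big(R_{\mu\nu}R^{\mu\nu}-\frac{R^2}3\Big)-\frac b{12}R^2\Big].
\end{equation}
Thus $K_2=M^2+2\alpha cs$. The remainder $\Gamma_0=\Gamma-\Gamma_{\rm loc}$ starts at cubic order and satisfies \eqref{anom} with $b=0$.

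Let $g^E$ be the Einstein solution \eqref{waves} for $N=4$, and write $h_I=h^E_I+k_I$ for $|I|=2$. The coefficient of $\zeta_1\zeta_2\zeta_3\zeta_4$ in $\cS$ is a quadratic polynomial in the $k_I$. The Ricci tensor of $g^E$ vanishes through second order, so $\Gamma_{\rm loc}$ enters only the part quadratic in $k$, through $K_2$ and $K_0$.

The part independent of $k$ is the Einstein amplitude plus $\alpha\Gamma_0[g^E]$. The second term is gauge invariant and has degree four in the momenta, while $E_{12}E_{34}$ has degree eight. Their ratio defines $F_1$.

The part linear in $k$ is $\frac\alpha2\sum_Ik_I\cdot T_{I^c}$, where $T^{\mu\nu}=2\,\delta\Gamma_0/\delta g_{\mu\nu}$. Since $\Gamma_0$ has no quadratic vertex, its Ward identities say that $T_{12}$ is conserved and gauge invariant, with $\tr T_{12}=E_{12}$. The Lemma applies with $x_0=1$, and homogeneity makes $x_2$ a constant $f$. By reality of the action, the pair $3^+4^+$ has $x_2=\bar f$.

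The $t$ and $u$ channels involve pairs of opposite helicity and vanish. In the $s$ channel,
\begin{equation}
\tilde T_{12}\cdot\tilde T_{34}=\tfrac23|f|^2P_2(\nu/s)\,E_{12}E_{34},
\end{equation}
and \eqref{exchange} gives \eqref{master}.

Now expand in $s$ at fixed $t$. By homogeneity, the coefficient of $s^{-j}$ in $F_1$ is a multiple of $t^{j-2}$. If $f\neq0$, the last term of \eqref{master} contributes $-2\alpha^2|f|^2t^2/M^2$ to the coefficient of $s^{-3}$. The contribution of $F_1$ is linear in $t$ and cannot cancel it, so the pole is at least triple.

If $f=0$ and the pole of $F$ is simple, so is that of $F_1$. The first two terms of \eqref{master} then have residues proportional to $t^{-2}$ and $t^{-1}$. Since $\nu=2t$ at $s=0$, only the third term contributes to $r_{hh}$, and it gives \eqref{ghost}. $\square$

\medskip
Both alternatives occur. For \eqref{riegert}, the source $E-\frac23\Box R$ evaluated on $g^E$ starts with $E_{ij}$. Hence $F_1=1/(4s^2)$. At second order, $T_{12}$ comes only from the variation of $\Box R$ and equals $\frac13\pi E_{12}$, so $f=0$. With $b=-2/3$, the two terms depending on $\alpha$ combine into
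\begin{equation}
F_R=\frac{M^2}{2stu}+\frac{\alpha}{4s^2\,\big(1-\alpha s/3M^2\big)} .
\label{FR}
\end{equation}
The double pole found off shell at fourth order in \cite{BW} is therefore present in the exact tree amplitude of the theory of \cite{CM}.

For the FV action, $\chi[g^E]$ vanishes through second order, so $F_1=0$. Varying $\chi=R^{(1)}/(6\Box)+\dots$ gives again $T_{12}=\frac13\pi E_{12}$, and
\begin{equation}
F_{FV}=\frac{M^2}{2stu}+\frac{\alpha^2}{12M^2s}.
\label{FFV}
\end{equation}
The pole is simple, but it is a ghost. The second term of \eqref{expand} adds $-\alpha^2/(12M^2s)$ to \eqref{FFV}, which checks Theorem 1 at four points.

The spin-0 exchange was described in \cite{CLMT} as a contact interaction. This is compatible with \eqref{FFV}. For real momenta $|E_{12}E_{34}|\propto s^4$ hides the pole, just as it hides the $s$-channel graviton pole.

\section{Conformal symmetry breaking by massive matter}

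We now allow $\Gamma$ to depend on any number of scales, and add a real scalar $\psi$ of mass $m>0$, minimally coupled to $g$. In field theory, spontaneous breaking of conformal symmetry ties the couplings of the dilaton to the anomaly \cite{ST,KS,KKPS}. Here the existence of a massless scalar is not assumed. It follows from \eqref{trace} and unitarity.

\medskip\noindent\textbf{Theorem 3.} \emph{Suppose that the amplitudes $hh\to hh$, $hh\to\psi\psi$ and $\psi\psi\to\psi\psi$ of an EGB action are unitary at $s=0$. Then there is a massless scalar coupled both to gravitons and to $\psi$. Moreover $M_T<M$, and}
\begin{equation}
r_{hh}\left(\frac1{M_T^2}-\frac1{M^2}\right)\geq\frac{\alpha^2}{12M^4}.
\label{bound}
\end{equation}
\emph{Equality is attained for every $0<M_T<M$.}

\medskip\noindent\emph{Proof.} The stress tensor of the pair $\psi_3\psi_4$ is
\begin{equation}
T=\tfrac12qq-\tfrac12s\,\pi,\qquad \tr T=-(s+2m^2),
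\end{equation}
where $q=p_3-p_4$ and $q^2=s-4m^2$. In $\psi\psi\to\psi\psi$ only the $s$-channel exchange is singular at $s=0$. By \eqref{exchange},
\begin{align}
-s\cA\big|_{s=0}&=\frac{\nu^2-8m^4}{8M_T^2}+r_{\psi\psi},\nonumber\\
r_{\psi\psi}&=\frac{m^4}3\left(\frac1{M_T^2}-\frac1{M^2}\right).
\label{rpp}
\end{align}
The first term has the form of helicity-two exchange, as one sees by setting $M_T=M$. Thus $r_{\psi\psi}=\sum_ay_a^2$, where $y_a$ is the real coupling of the $a$-th scalar to $\psi\psi$.

Consider next $\cA(1^-2^-\psi_3\psi_4)$. It depends on $\Gamma$ only through the term $\frac12h_{12}\cdot T$, where $h_{12}$ solves the vacuum equations at second order. Let $X=(G_{\mu\nu}[g])_{12}$ be the Einstein tensor of this solution. The first order Einstein tensor vanishes, so $X$ is conserved and gauge invariant, and the Lemma applies. The trace equation \eqref{trace} fixes
\begin{equation}
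x_0=\frac{\alpha}{2K_0(s)} ,
\end{equation}
whatever the Weyl-invariant terms are.

The difference $h_{12}-h_{12}^E$ has linearized Einstein tensor $X$. Up to a gauge transformation it equals $-\frac2s(X-\frac12\eta\,\tr X)$. Contracting with $\frac12T$, we find
\begin{align}
\cA=\cA_{EH}+\frac{E_{12}}{-s}\bigg\{&\frac{x_2(s)}2\Big[\frac{\nu^2}s-\frac{s-4m^2}3\Big]\nonumber\\
&+\frac{\alpha(s+2m^2)}{12K_0(s)}\bigg\}.
\end{align}
The pole of the Einstein amplitude $\cA_{EH}$ is simple and is pure graviton exchange. The total pole is simple only if $x_2(s)=O(s)$. In that case $x_2$ contributes to the residue a multiple of $\nu^2$, which is again helicity two. The scalar residue is therefore
\begin{equation}
\sum_aw_ay_a=\frac{\alpha m^2}{6M^2}\neq0 .
\label{rhp}
\end{equation}
This proves that the scalar exists and that $r_{\psi\psi}>0$, which means $M_T<M$. The Cauchy-Schwarz inequality $r_{hh}r_{\psi\psi}\geq|\sum_aw_ay_a|^2$, with \eqref{rhh}, \eqref{rpp} and \eqref{rhp}, is \eqref{bound}.

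For equality, let $\Sigma_\alpha^{(\mu)}$ be \eqref{sigma} with $M$ replaced by a scale $0<\mu<M$. By \eqref{shift} and the argument for Theorem 1(i), $\cS_{EH}-\Sigma^{(\mu)}_\alpha$ is an EGB action. Its local form is the action of \cite{Gab},
\begin{equation}
\int\!\sqrt{-g}\,\big[(M^2-\mu^2e^{2\phi})R-6\mu^2e^{2\phi}(\nabla\phi)^2\big]-\alpha W ,
\end{equation}
and $M_T^2=M^2-\mu^2$. In the Einstein frame its only scalar has the healthy kinetic term $-6(\mu^2M^2/M_T^2)(\nabla\phi)^2$, and couples to two gravitons through $-\alpha\phi E$. Hence $r_{hh}=\alpha^2M_T^2/(12\mu^2M^2)$, which saturates \eqref{bound}. $\square$

\medskip
By \eqref{rpp}, the scalar force between two particles $\psi$ at rest is a fraction $\frac13(1-M_T^2/M^2)$ of the tensor force. The bound \eqref{bound} says that this force can be made weak only by making the GB coupling of the scalar strong. It also shows that the restriction to Weyl-invariant matter in Theorem 1 cannot be dropped for minimal couplings, since $\cS_*$ has $M_T=M$.

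\section{Conclusions}

Solving for the dilaton turns the WZ form of EGB gravity into a functional of the metric, but whether the dilaton leaves the spectrum depends on Weyl-invariant terms that the anomaly does not fix. We have shown that it can be removed to all orders, in every even dimension $d\geq4$, for gravity alone or with Weyl-invariant matter. The action \eqref{star} retains the EGB trace equation and has only simple poles. Its tree S-matrix is Einstein's, in agreement with the absence of new purely gravitational GB amplitudes at $d=4$ found in \cite{BHJ}.

At $d=4$ both limitations of this construction are necessary. A scale-free completion always leaves a multiple pole or a ghost. Minimally coupled massive matter always requires a physical dilaton, with couplings bounded by \eqref{bound}.

These statements concern classical actions with rational vertices, expanded around flat space. They do not apply to the full effective action of a conformal field theory, which has logarithms and massless cuts. We have not addressed loop corrections to \eqref{star}, or the extension of Theorems 2 and 3 to $d>4$.

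\end{document}
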